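\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\cP}{\mathcal P}

\title{Permuting Conjunctions and the Number of Lines in Frege Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Frege proof with $k$ lines can be made tree-like with $O(k\log k)$ lines. We show that the logarithmic factor cannot be removed. There are tautologies with $O(n)$ symbols, and with $O(n)$-line proofs, that require $\Omega(n\log n)$ lines in every tree-like Frege or Extended Frege system. The previous lower bounds for these systems were linear in the number of symbols.

This is one end of a trade-off. For almost all tautologies in our family, a proof with $k$ lines whose graph has treewidth $w$ satisfies $k\log(w+2)=\Omega(n\log n)$, whatever formulas its lines contain. Conversely, any $k$-line proof can be rearranged to keep at most $S$ formulas in memory, for $S$ between a constant and $k$, using $O(k\log k/\log S)$ lines. The two bounds match over the whole range.

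The lower bound is non-explicit and is proved by counting proof skeletons. It gives no superlinear bound for proofs with an unrestricted graph.
\end{abstract}

\section{Background}

A Frege system derives propositional tautologies using finitely many schematic axioms and rules. An Extended Frege system may also introduce new variables as abbreviations \cite{CR79}. For both, the best known lower bound on the number of lines is linear in the number of symbols of the tautology \cite{Bus95,Kra95}; see \cite{Jer25} for a recent account.

A common first step in proof complexity is to restrict attention to \emph{tree-like} proofs, in which no line is used twice. For resolution this restriction makes some proofs exponentially longer. For Frege systems it costs very little: Kraj\'\i\v cek, and Bonet and Buss, showed that tree-like proofs simulate general ones, and that $k$ lines turn into only $O(k\log k)$ lines \cite{Kra94,BB93,Kra95}. Two questions remain after this result.
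\begin{enumerate}
\item Is the factor $\log k$ necessary, or can reuse of lines be eliminated at linear cost?
\item Can a superlinear lower bound on the number of lines be proved at least for tree-like proofs?
\end{enumerate}
To our knowledge neither has been answered. The simulation limits what one can hope for in the second question. A tree-like lower bound of $\omega(n\log n)$ would give a superlinear lower bound for unrestricted proofs.

The same questions arise for \emph{space}, the number of formulas that must be kept in memory while a proof is checked \cite{ABRW02}. Space alone is not an interesting resource for Frege systems, since many formulas can be stored as one conjunction. But taking a formula out of a conjunction costs lines, and one may ask whether that cost is unavoidable.

\section{Overview of our results}

We answer both questions, and determine up to a constant factor the worst-case cost of limiting space. Logarithms are to base 2. Constants may depend on the proof system and on nothing else.

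\subsection{The hard tautologies}

For a permutation $\pi$ of $[n]=\{1,\dots,n\}$, let
\[
\tau_\pi:=\bigl(x_1\wedge x_2\wedge\dots\wedge x_n\bigr)\to
\bigl(x_{\pi(1)}\wedge x_{\pi(2)}\wedge\dots\wedge x_{\pi(n)}\bigr),
\]
with both conjunctions bracketed to the right. This formula has $O(n)$ symbols. It has a proof with $O(n)$ lines, which extracts each $x_i$ from the hypothesis and then assembles the conclusion (Proposition \ref{prop:linear}).

\subsection{The main lower bound}

The \emph{graph} of a proof has the lines as vertices, and joins each line to its premises. A tree-like proof has treewidth at most 1, and a proof in space $S$ has treewidth less than $S$.

\begin{theorem}[Main lower bound]\label{thm:main}
For every Frege or Extended Frege system there is $c>0$ such that the following holds for all $n\ge2$ and all but at most $\sqrt{n!}$ permutations $\pi$ of $[n]$. If $\tau_\pi$ has a proof with $k$ lines whose graph has treewidth $w$, then
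\[
k\log(w+2)\ \ge\ c\,n\log n .
\]
\end{theorem}

There is no restriction on the size or depth of the formulas in the proof. We call $\pi$ \emph{hard} if it satisfies the conclusion of the theorem.

\begin{corollary}[Tree-like proofs]\label{cor:tree}
For hard $\pi$, tree-like proofs of $\tau_\pi$ need $\Omega(n\log n)$ lines. Hence no simulation of general proofs by tree-like proofs turns $k$ lines into $o(k\log k)$ lines. If modus ponens is a rule of the system, then $O(n\log n)$ lines suffice for a tree-like proof of $\tau_\pi$.
\end{corollary}

\subsection{A matching simulation}

The dependence on $w$ in Theorem \ref{thm:main} is optimal. This follows from a simulation that applies to all proofs.

\begin{theorem}[Simulation in small space]\label{thm:sim}
For every Frege system there is a constant $a$ with the following property. If $2\le b\le k$ are integers and $\varphi$ has a proof with $k$ lines, then $\varphi$ has a proof in space at most $b+a$ with $O(k\log k/\log b)$ lines.
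\end{theorem}

\begin{corollary}[Trade-off]\label{cor:trade}
For every Frege or Extended Frege system there is a constant $S_0$ such that, for all hard $\pi$ and all $S_0\le S\le n$, the least number of lines in a proof of $\tau_\pi$ in space at most $S$ is
\[
\Theta\!\left(\frac{n\log n}{\log S}\right).
\]
The same holds for proofs of treewidth at most $S$.
\end{corollary}

Thus proofs with $O(n)$ lines exist in space $n^{\varepsilon}$ for every fixed $\varepsilon>0$, and do not exist in space $n^{o(1)}$.

\paragraph{Comments.}
(i) Size is measured in symbols, with a variable counted as one symbol. Written in binary, $\tau_\pi$ has length $\Theta(n\log n)$, so our bound is linear in that measure. The separation between tree-like and general proofs, and the trade-off, do not depend on this convention.

(ii) A random permutation is hard with probability at least $1-1/\sqrt{n!}$. We do not know an explicit hard permutation.

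(iii) The lower bound uses only that the rules are schematic, finite in number and classically sound. It therefore also holds for intuitionistic Frege systems.

\paragraph{Overview of the proofs.}
Erase the formulas from a proof, and keep only its graph and the names of the rules. What remains is the \emph{skeleton} of the proof. The lower bound has three parts.

\emph{Part 1.} By unification, each skeleton has a most general conclusion, and that conclusion is a tautology (Lemma \ref{lem:general}).

\emph{Part 2.} A tautology has at most one formula $\tau_\pi$ among its substitution instances (Lemma \ref{lem:rigid}). So a skeleton determines $\pi$.

\emph{Part 3.} A skeleton with $k$ lines and treewidth $w$ can be described in $O(k\log(w+2))$ bits (Lemma \ref{lem:count}), whereas most permutations need $\Omega(n\log n)$ bits.

For the simulation, we regard each use of a premise as a message sent forward in time. Messages are stored in conjunctions, and are routed to their destinations by $b$-way distribution.

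\section{Concluding remarks}

For an unrestricted proof we have only $w<k$, and Theorem \ref{thm:main} then gives $k=\Omega(n)$. We have not improved the linear lower bound in this case, and the formulas $\tau_\pi$ cannot do so. Corollary \ref{cor:trade} says more precisely where the argument stops: treewidth $n^\varepsilon$ already allows a linear number of lines.

Theorem \ref{thm:sim} shows that this limit is not special to our tautologies. A lower bound of $\omega(n\log n/\log S)$ lines in space $S$, for any tautologies and any $S_0\le S\le n$, would imply a superlinear lower bound for unrestricted proofs. A more accessible problem may be to find an explicit family that meets the bound of Corollary \ref{cor:tree}.

\section{Relation to previous work}

\paragraph{Counting skeletons.}
The use of unification to attach a most general proof to a skeleton goes back to Parikh \cite{Par73} and to Kraj\'\i\v cek and Pudl\'ak \cite{KP88}. The closest work to ours is that of Urquhart \cite{Urq97}, who counted proofs to obtain an $\Omega(n/\log n)$ lower bound on the number of lines in Frege systems with the substitution rule. Bonet and Galesi \cite{BG98} showed that his bound is optimal for his tautologies, and proved an $\Omega(n)$ bound in the tree-like case. Those tautologies encode binary strings, so there are only $2^{O(n)}$ of them. Our argument follows Urquhart's scheme. It uses a family of $n!$ tautologies with short general proofs, and a count of skeletons in terms of treewidth.

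\paragraph{Related bounds in other models.}
Lower bounds of order $n\log n$, obtained by encoding each local step in $O(1)$ bits, are known for graph transformations \cite{STT92}, for the translation of $\lambda$-terms into combinators \cite{Sta86}, and for pure Lisp \cite{Pip97}. Theorem \ref{thm:main} is a counterpart for propositional proofs. The proof of Theorem \ref{thm:sim} adapts time-forward processing from external-memory algorithms \cite{CGG95}. Storing earlier lines in a conjunction is also the idea behind the tree-like simulations of \cite{Kra94,BB93}.

\appendix
\section*{\LARGE Technical appendix}

\section{Formal preliminaries}

Fix a finite complete set of connectives that includes $\wedge$ and $\to$. We write $\top$ for a fixed tautology, and $A\leftrightarrow B$ for $(A\to B)\wedge(B\to A)$. A \emph{substitution} replaces variables by formulas.

\begin{definition}
A \emph{rule} is a tuple $A_1,\dots,A_j\,/\,B$ of formulas such that $A_1,\dots,A_j$ entail $B$. It is an \emph{axiom} if $j=0$. A \emph{Frege system} $\cP$ is a finite set of rules that is implicationally complete. A \emph{proof} of $\varphi$ is a sequence of formulas $\varphi_1,\dots,\varphi_k=\varphi$, called \emph{lines}, each obtained from specified earlier lines, its \emph{premises}, by a substitution instance of a specified rule.
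\end{definition}

An \emph{Extended Frege} proof may also contain lines $p_i\leftrightarrow D_i$, with no premises. Here $p_1,p_2,\dots$ are distinct variables, and $p_i$ occurs neither in $D_1,\dots,D_i$ nor in the last line. We allow such a line to be written any number of times.

\begin{definition}
A proof is \emph{tree-like} if each line is used as a premise at most once. For $t\le k$, let $L_t$ be the set of indices $i\le t$ such that line $i$ is a premise of some line after line $t$. The \emph{space} of the proof is $1+\max_t|L_t|$.
\end{definition}

Recall that a \emph{tree decomposition} of a graph is a tree whose nodes carry sets of vertices, called \emph{bags}. Every edge must lie in a bag, and the bags containing any given vertex must form a nonempty connected subtree. The \emph{treewidth} is the least $w$ for which there is a tree decomposition with all bags of size at most $w+1$.

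The graph of a tree-like proof is a forest, so it has treewidth at most 1. For any proof, the bags $L_{t-1}\cup\{t\}$, with $L_0=\emptyset$, form a tree decomposition along a path. Hence treewidth is less than space.

By implicational completeness, any fixed sound rule has a derivation in $\cP$, and substituting into this derivation gives a derivation of each instance. We may therefore use finitely many additional sound rules, at a cost of $O(1)$ lines and $O(1)$ temporary space for each use.

\section{The lower bound}

In the next three lemmas $\cP$ is any finite set of sound rules; completeness is not needed. Let $R$ be the number of its rules, and let $r\ge1$ bound the number of premises of a rule.

\begin{definition}
The \emph{skeleton} of a proof consists of the following data, taken up to isomorphism: the set of its lines, as abstract vertices; the rule used at each vertex; an arc from $u$ to $v$ with label $j$ whenever $u$ is the $j$th premise of $v$; and a mark on the last line.
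\end{definition}

\subsection{A skeleton determines the permutation}

We use Robinson's theorem \cite{Rob65}: if a finite set of equations between terms has a unifier, then it has a unifier $\theta$ such that every unifier agrees, on the variables in question, with $\theta$ followed by some substitution.

\begin{lemma}\label{lem:general}
For every skeleton $\Sigma$ of a $\cP$-proof there is a tautology $\sigma$ such that the last line of every $\cP$-proof with skeleton $\Sigma$ is a substitution instance of $\sigma$.
\end{lemma}

\begin{proof}
Give each vertex $v$ its own copy $A^v_1,\dots,A^v_{j(v)}\,/\,B^v$ of its rule, in variables used at no other vertex. For every arc from $u$ to $v$ with label $j$, write the equation $B^u=A^v_j$.

A proof with skeleton $\Sigma$ specifies a substitution for the rule at each vertex. Together these form a unifier $\eta$ of the equations, and the line at $v$ is $\eta(B^v)$. In particular a unifier exists. Let $\theta$ be a most general one, and put $\sigma:=\theta(B^z)$, where $z$ is the marked vertex.

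Each formula $\theta(B^v)$ follows, by an instance of a sound rule, from the formulas $\theta(B^u)$ at its premises. The skeleton is acyclic, so all these formulas are tautologies by induction. Finally, every unifier $\eta$ is $\theta$ followed by a substitution, so $\eta(B^z)$ is an instance of $\sigma$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $\sigma$ be a tautology. There is at most one permutation $\pi$ of $[n]$ such that $\tau_\pi$ is a substitution instance of $\sigma$.
\end{lemma}

\begin{proof}
Suppose that $\lambda(\sigma)=\tau_\pi$ and $\lambda'(\sigma)=\tau_{\pi'}$. A variable is not a tautology, so $\sigma$ has the form $\alpha\to\beta$. Every connective in $\alpha$ or $\beta$ survives substitution. Hence both are built from variables using $\wedge$ alone.

Every variable of $\beta$ occurs in $\alpha$. Otherwise, making that variable false and all others true would falsify $\sigma$.

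Now $\lambda(\alpha)$ and $\lambda'(\alpha)$ are both the formula $x_1\wedge\dots\wedge x_n$. So $\lambda$ and $\lambda'$ agree on the variables of $\alpha$, and hence on those of $\beta$. Therefore $\lambda(\beta)=\lambda'(\beta)$, which means that $\pi=\pi'$.
\end{proof}

\subsection{The counting argument}

\begin{lemma}\label{lem:count}
There is a constant $C$, depending only on $R$ and $r$, such that the number of skeletons with $k$ vertices and treewidth at most $w$ is at most $2^{Ck\log(w+2)}$.
\end{lemma}

\begin{proof}
Fix such a skeleton and a tree decomposition with bags of size at most $w+1$. Root the decomposition, and add an empty bag above the root. By inserting intermediate bags, we may assume that each bag contains at most one vertex that is not in its parent.

For a vertex $v$, let $t(v)$ be the highest node whose bag contains $v$. The map $t$ is injective. Arrange the vertices in a rooted forest in which $u$ is a proper ancestor of $v$ exactly when $t(u)$ is a proper ancestor of $t(v)$.

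Colour the vertices with $w+1$ colours, from the top down. Give $v$ a colour different from those of the other vertices in the bag of $t(v)$. There are at most $w$ of these, and they have already been coloured.

\medskip\noindent\textbf{Claim.} \emph{If $u$ and $v$ are joined by an arc, then one of them, say $u$, is a proper ancestor of the other. Moreover $u$ is the nearest proper ancestor of $v$ that has the colour of $u$.}

\medskip
Indeed, some bag contains both vertices. So $t(u)$ and $t(v)$ lie on one path from the root, say with $t(u)$ above $t(v)$. By connectivity, $u$ belongs to every bag between these two nodes. If a vertex $y$ lies strictly between $u$ and $v$ in the forest, then $u$ is in the bag of $t(y)$, and so $y$ received a different colour. This proves the claim.

We can now describe the skeleton. Order the roots, and the children of each vertex, arbitrarily. The description has four parts.
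\begin{enumerate}
\item The resulting ordered forest. There are at most $4^k$ choices.
\item The colour and the rule of each vertex. There are at most $(R(w+1))^k$ choices.
\item The marked vertex. There are $k$ choices.
\item The arcs. Visit the vertices in preorder. At $v$, list the arcs between $v$ and its proper ancestors, and then write a separator. For each arc record its direction, its label, and the colour of the ancestor.
\end{enumerate}
By the claim, the last part lists every arc, and each record determines the other end of its arc. There are at most $rk$ arcs. After padding, the last part is thus a word of length $(r+1)k$ over an alphabet of size $2r(w+1)+2$. The number of skeletons is at most
\[
4^k\cdot(R(w+1))^k\cdot k\cdot\bigl(2r(w+1)+2\bigr)^{(r+1)k}\le 2^{Ck\log(w+2)}
\]
for a suitable $C$.
\end{proof}

\subsection{Concluding the lower bound}

\begin{proof}[Proof of Theorem \ref{thm:main}]
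First let $\cP$ be any finite set of sound rules, and let $C$ be as in Lemma \ref{lem:count}. Put
\[
m:=\frac{\log(n!)}{2(C+2)} .
\]
Call a skeleton \emph{small} if its number of vertices $k$ and its treewidth $w$ satisfy $k\log(w+2)\le m$. For a small skeleton we have $0\le w<k\le m$, so there are at most $m^2\le 2^{2m}$ possible pairs $(k,w)$. By Lemma \ref{lem:count}, the number of small skeletons is at most
\[
2^{2m}\cdot2^{Cm}=\sqrt{n!}.
\]
By Lemmas \ref{lem:general} and \ref{lem:rigid}, each skeleton underlies proofs of $\tau_\pi$ for at most one $\pi$. So for all but $\sqrt{n!}$ permutations, no proof of $\tau_\pi$ has a small skeleton. Since $n!\ge n^{n/2}$, every proof of such a $\tau_\pi$ satisfies
\[
k\log(w+2)>m\ge\frac{n\log n}{4(C+2)} .
\]

Now consider an Extended Frege proof over $\cP$. Define formulas $D_i^*$ inductively, by replacing each $p_j$ with $j<i$ in $D_i$ by $D_j^*$. Substitute $D_i^*$ for $p_i$ throughout the proof. The graph and the last line do not change. Instances of rules remain instances of rules, and $p_i\leftrightarrow D_i$ becomes $D_i^*\leftrightarrow D_i^*$. We obtain a proof in the finite sound system $\cP\cup\{x\leftrightarrow x\}$, to which the first part applies.
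\end{proof}

\section{The upper bounds}

\subsection{Proofs of the permutation tautologies}

\begin{proposition}\label{prop:linear}
In every Frege system, $\tau_\pi$ has a proof with $O(n)$ lines.
\end{proposition}

\begin{proof}
Let $H_i:=x_i\wedge\dots\wedge x_n$ and $H:=H_1$. Start from $H\to H_1$. For $i=1,\dots,n-1$, derive $H\to x_i$ and $H\to H_{i+1}$ from $H\to H_i$. Since $H_n=x_n$, we now have $H\to x_i$ for every $i$. Apply the rule
\[
A\to B,\quad A\to B'\ \ /\ \ A\to(B\wedge B')
\]
$n-1$ times, assembling the conclusion from right to left.
\end{proof}

For formulas $y_1,\dots,y_j$, define the \emph{list}
\[
[y_1,\dots,y_j]:=y_1\wedge(y_2\wedge\dots\wedge(y_j\wedge\top)).
\]
The empty list is $\top$.

\begin{proof}[Proof of Corollary \ref{cor:tree}]
The lower bound is the case $w\le1$ of Theorem \ref{thm:main}. Together with Proposition \ref{prop:linear} it rules out a simulation with $o(k\log k)$ lines.

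For the upper bound, assume that modus ponens is a rule. Every instance of a fixed tautology has a tree-like proof with $O(1)$ lines. From $A\to B$ and $B\to B'$ we can derive $A\to B'$ in $O(1)$ lines, using each premise once. It is therefore enough to pass from the hypothesis of $\tau_\pi$ to its conclusion by a chain of $O(n\log n)$ implications, each an instance of one of finitely many tautologies.

First pass from $H$ to $H\wedge\top$, and apply
\[
(y\wedge A)\wedge U\ \to\ A\wedge(y\wedge U)
\]
$n-1$ times. The result is the list $[x_n,\dots,x_1]$.

Next regard a formula $U\wedge(V\wedge W)$ as three stacks, with this list as $U$ and with $V,W$ empty. Moving the first entry of one stack to the front of another is an instance of one of six tautologies. Three stacks suffice for binary radix sort. For each bit of the desired position, starting with the least significant, deal $U$ onto $V$ (bit 0) and $W$ (bit 1), and then move $W$ and afterwards $V$ back onto $U$. After $2n\lceil\log n\rceil$ moves we have $U=[x_{\pi(n)},\dots,x_{\pi(1)}]$.

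Finally discard $V$ and $W$, apply
\[
A\wedge(y\wedge U)\ \to\ (y\wedge A)\wedge U
\]
$n-1$ times, and discard the remaining conjunct $\top$. The result is $x_{\pi(1)}\wedge\dots\wedge x_{\pi(n)}$.
\end{proof}

\subsection{The simulation}

\begin{proof}[Proof of Theorem \ref{thm:sim}]
Let $\varphi_1,\dots,\varphi_k$ be the given proof, and let $r$ bound the number of premises of a rule. For each use of line $i$ as a premise of line $j$, create a \emph{message} with source $i$, target $j$ and content $\varphi_i$. Create one more message, with source $k$, target $k+1$ and content $\varphi_k$. There are at most $rk+1$ messages.

The new proof stores messages by deriving the list of their contents. Creating an empty list, pushing a derived formula onto a derived list, and popping the first entry of a derived list each take $O(1)$ lines and $O(1)$ temporary space. We describe the new proof by saying which derived formulas are kept in memory. Only these, and the temporary ones, are ever used again, so their number bounds the space up to an additive constant. Sources and targets guide the construction but are not written in the proof.

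Let $h:=\lceil\log k/\log b\rceil$. For $0\le j\le h$, divide $[k]$ into consecutive intervals of length $b^j$, the last possibly shorter, and say that these have \emph{height} $j$. The intervals form a tree with root $[k]$ in which each node has at most $b$ children.

For an interval $I$, let $\mathrm{In}(I)$ be the set of messages with source before $I$ and target in $I$. Let $\mathrm{Out}(I)$ be the set of messages with source in $I$ and target after $I$. We define a procedure $\mathrm{Run}(I)$. It starts with a list of $\mathrm{In}(I)$, in any order, and a derived formula $Z$. It ends with a list of $\mathrm{Out}(I)$ and the same formula $Z$.

\medskip\noindent\textbf{Case 1:} $I=\{t\}$ has height 0. Pop the at most $r$ incoming messages. Their contents are the premises of line $t$, so we can derive $\varphi_t$. Push $\varphi_t$ onto an empty list once for each message with source $t$.

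\medskip\noindent\textbf{Case 2:} $I$ has children $I_1,\dots,I_q$, from left to right. Create empty lists $B_1,\dots,B_q$ and $O$. Pop each message of $\mathrm{In}(I)$, and push it onto the list $B_e$ for which $I_e$ contains its target. Then do the following for $e=1,\dots,q$.
\begin{enumerate}
\item If $I_e$ has positive height, push the formulas $B_{e+1},\dots,B_q,O$ onto $Z$, and erase them from memory.
\item Execute $\mathrm{Run}(I_e)$ on the list $B_e$.
\item If $I_e$ has positive height, pop $B_{e+1},\dots,B_q,O$ off again, restoring $Z$.
\item Pop each message of $\mathrm{Out}(I_e)$. If its target is in $I_{e'}$, push it onto $B_{e'}$; here necessarily $e'>e$. If its target is after $I$, push it onto $O$.
\end{enumerate}
By induction on $e$, the list $B_e$ contains exactly $\mathrm{In}(I_e)$ when step 2 is reached. At the end $O$ contains exactly $\mathrm{Out}(I)$, as required.

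\medskip
Execute $\mathrm{Run}([k])$ with $Z=\top$ and the empty list. Its output is $[\varphi_k]$, from which we derive $\varphi_k$.

\emph{Space.} At any moment the memory contains $Z$, at most $b+1$ lists belonging to one interval of positive height, and $O(1)$ further formulas. The lists of all higher intervals are stored inside $Z$. So the space is at most $b+a$ for a constant $a$.

\emph{Lines.} A message is pushed or popped $O(1)$ times for each interval that contains its source or its target. This accounts for $O(kh)$ lines in total. Case 1 adds $O(k)$ lines. Creating lists, and steps 1 and 3, cost $O(b)$ lines for each interval of positive height. The number of these intervals is
\[
\sum_{j=1}^h\lceil k/b^j\rceil\le 2k/b+h,
\]
so they cost $O(k+bh)=O(kh)$ lines. Since $b\le k$, we have $h\le2\log k/\log b$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:trade}]
A proof in space at most $S$ has treewidth at most $S$, so both lower bounds follow from Theorem \ref{thm:main}.

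For the upper bounds, let $a\ge2$ be as in Theorem \ref{thm:sim}, and put $S_0:=2a$ and $b:=S-a\ge\max(2,S/2)$. Apply that theorem to the proof from Proposition \ref{prop:linear}, which has $k$ lines with $n\le k=O(n)$. We obtain a Frege proof in space at most $S$ with $O(n\log n/\log S)$ lines. It is also an Extended Frege proof.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ABRW02} M.~Alekhnovich, E.~Ben-Sasson, A.~Razborov and A.~Wigderson. Space complexity in propositional calculus. \emph{SIAM J. Comput.} 31, 2002.
\bibitem{BB93} M.~L. Bonet and S.~Buss. The deduction rule and linear and near-linear proof simulations. \emph{J. Symbolic Logic} 58, 1993.
\bibitem{BG98} M.~L. Bonet and N.~Galesi. Linear lower bounds and simulations in Frege systems with substitutions. \emph{CSL 1997}, LNCS 1414, 1998.
\bibitem{Bus95} S.~Buss. Some remarks on lengths of propositional proofs. \emph{Arch. Math. Logic} 34, 1995.
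\bibitem{CGG95} Y.-J. Chiang, M.~Goodrich, E.~Grove, R.~Tamassia, D.~Vengroff and J.~Vitter. External-memory graph algorithms. \emph{SODA}, 1995.
\bibitem{CR79} S.~Cook and R.~Reckhow. The relative efficiency of propositional proof systems. \emph{J. Symbolic Logic} 44, 1979.
\bibitem{Jer25} E.~Je\v r\'abek. A simplified lower bound for implicational logic. \emph{Bull. Symbolic Logic}, 2025.
\bibitem{Kra94} J.~Kraj\'\i\v cek. Lower bounds to the size of constant-depth propositional proofs. \emph{J. Symbolic Logic} 59, 1994.
\bibitem{Kra95} J.~Kraj\'\i\v cek. \emph{Bounded Arithmetic, Propositional Logic, and Complexity Theory}. Cambridge University Press, 1995.
\bibitem{KP88} J.~Kraj\'\i\v cek and P.~Pudl\'ak. The number of proof lines and the size of proofs in first order logic. \emph{Arch. Math. Logic} 27, 1988.
\bibitem{Par73} R.~Parikh. Some results on the length of proofs. \emph{Trans. Amer. Math. Soc.} 177, 1973.
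\bibitem{Pip97} N.~Pippenger. Pure versus impure Lisp. \emph{ACM Trans. Program. Lang. Syst.} 19, 1997.
\bibitem{Rob65} J.~A. Robinson. A machine-oriented logic based on the resolution principle. \emph{J. ACM} 12, 1965.
\bibitem{STT92} D.~Sleator, R.~Tarjan and W.~Thurston. Short encodings of evolving structures. \emph{SIAM J. Discrete Math.} 5, 1992.
\bibitem{Sta86} R.~Statman. On translating lambda terms into combinators: the basis problem. \emph{LICS}, 1986.
\bibitem{Urq97} A.~Urquhart. The number of lines in Frege proofs with substitution. \emph{Arch. Math. Logic} 37, 1997.
\end{thebibliography}

\end{document}
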